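\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\meV}{\,\mathrm{meV}}
\newcommand{\Ds}{\Delta m^2_{\rm s}}
\newcommand{\Da}{\Delta m^2_{\rm a}}
\allowdisplaybreaks

\begin{document}

\title{Exact lower bounds on neutrinoless double beta decay from right-handed current beyond Type-II dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the left-right symmetric model with pure Type-II seesaw, the right-handed current keeps the neutrinoless double beta decay rate away from zero and turns a null result into a lower limit on the lightest neutrino mass. We remove the assumption of pure Type-II seesaw and allow a Type-I term of arbitrary flavor structure, restricted only by an upper bound $\eps$ on its largest singular value. The right-handed amplitude then ranges over a disk, the exterior of a disk, or the whole complex plane, and we obtain its minimum in closed form to all orders in $\eps$. The known limits on the lightest mass become limits on $m_{\rm lightest}+\eps$. For normal hierarchy and right-handed neutrinos above the nuclear momentum scale, the light and heavy neutrino amplitudes can vanish together if and only if $\eps\geq\eps_*\simeq5.5\meV$. This threshold is fixed by oscillation data alone, through an exact sum rule for mass matrices with vanishing $ee$ element. For $\eps\leq4\meV$ we also find the exact minimum of the total effective Majorana mass.
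\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses call for an extension of the Standard Model (SM). The Left-Right Symmetric Model (LRSM) \cite{LR} generates them as the sum of a Type-I and a Type-II seesaw term. It also contains a right-handed current, through which heavy Majorana neutrinos mediate neutrinoless double beta decay ($0\nu\beta\beta$).

The half-life of this decay exceeds $3.8\times10^{26}$\,yr for $^{136}$Xe \cite{KLZ} and $1.9\times10^{26}$\,yr for $^{76}$Ge \cite{LEGEND} at 90\% C.L. Oscillation data prefer the normal hierarchy (NH) over the inverted one (IH) \cite{NuFit}, and for NH the light neutrino amplitude can vanish. It therefore matters whether the right-handed current guarantees a nonzero rate.

The answer is known when the Type-I term is set to zero, so that the light and heavy mass matrices are proportional. Tello et al.\ \cite{Tello} observed that the total rate then cannot vanish. Dev et al.\ \cite{Dev} derived lower limits on the lightest neutrino mass. Ge, Lindner and Patra \cite{GLP} gave a geometric construction of the minimal rate and found $m_1>2.3\meV$ for NH and $m_3>0.075\meV$ for IH at their benchmark point. Effective field theory has since improved the amplitudes, including $W_L$--$W_R$ mixing and light right-handed neutrinos, with one of the two seesaw terms taken to dominate \cite{Li,deVries}. Studies that keep both terms choose a flavor structure and scan numerically. Ref.~\cite{Borah} takes a tri-bimaximal Type-I term. Ref.~\cite{Banerjee} ties the Dirac mass matrix to the up quarks and examines the eight resulting solutions \cite{Akhmedov}. To our knowledge, no bound covering every flavor structure of the Type-I term has been given.

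Such a bound is needed, because the heavy amplitude involves an inverse mass matrix and is sensitive to corrections as small as the lightest neutrino mass. A Dirac mass of only $10$\,keV and a heavy mass of $100$\,GeV already give a Type-I term of $1\meV$. Here we minimize the amplitude exactly over all Type-I terms up to a given size. The results of Refs.~\cite{Tello,Dev,GLP} on the minimal rate and the lightest mass correspond to size zero.

Sec.~\ref{sec:std} fixes the notation for the standard mechanism, and Sec.~\ref{sec:RH} determines the range of the right-handed amplitude. The mass limits and the minimal rate follow in Sec.~\ref{sec:comp}. In Sec.~\ref{sec:cancel} we find the smallest Type-I term that can switch off both amplitudes. Sec.~\ref{sec:sub} treats corrections to the rate formula, and Sec.~\ref{sec:concl} contains our conclusions.

\section{Neutrinoless double beta decay from light neutrinos}
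\label{sec:std}

In the basis of diagonal charged leptons we write the light neutrino mass matrix as $m_\nu=UDU^T$, with $D={\rm diag}(m_1,m_2,m_3)$. Only the electron row of $U$ will enter. We set $U_{ei}^2=w_iz_i$, where
\begin{equation}
w=(c_s^2c_r^2,\ s_s^2c_r^2,\ s_r^2)\,,\quad z=(1,\ e^{i\alpha},\ e^{i\beta})\,.
\end{equation}
Here $\theta_s\equiv\theta_{12}$ and $\theta_r\equiv\theta_{13}$, while $\alpha$ and $\beta$ are the Majorana phases. The mass splittings are $\Ds=m_2^2-m_1^2$ and $\Da=m_{\rm max}^2-m_{\rm lightest}^2$. Unless stated otherwise, numbers are evaluations of our formulas at the best-fit values in Table~\ref{tab:osc}.

\begin{table}[h]
\begin{tabular}{lccc}
\hline
 & NH & NH, $3\sigma$ range & IH\\
\hline\hline
$\Ds$ [meV$^2$] & 74.51 & 72.41--76.62 & 74.38\\
$\Da$ [meV$^2$] & 2514 & 2469--2563 & 2526\\
$\sin^2\theta_s$ & 0.3039 & 0.2875--0.3212 & 0.3034\\
$\sin^2\theta_r$ & 0.02240 & 0.02069--0.02400 & 0.02245\\
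\hline
\end{tabular}
\caption{Oscillation parameters from NuFIT 7.0, in the variant with ATM-IC23 \cite{NuFit}.}
\label{tab:osc}
\end{table}

Light neutrino exchange is governed by
\begin{equation}
m^\nu_{ee}=\sum_iw_iz_im_i\,.
\end{equation}
The triangle inequality gives \cite{Vissani}
\begin{equation}
|m^\nu_{ee}|\geq\ell\equiv w_1m_1-w_2m_2-w_3m_3\,,
\label{eq:ell}
\end{equation}
and $m^\nu_{ee}=\ell$ for $z=(1,-1,-1)$. For NH, $\ell$ increases with $m_1$ because $w_1>w_2+w_3$. It has a single zero,
\begin{equation}
\ell(m_+)=0\,,\qquad m_+=6.34\meV\,.
\end{equation}
The phases can make $m^\nu_{ee}$ vanish for $m_-\leq m_1\leq m_+$, where $m_-=2.24\meV$ corresponds to $z=(1,-1,1)$.

\section{Right-Handed Contribution with Both Seesaw Terms}
\label{sec:RH}

With one bidoublet and two triplets, the LRSM gives
\begin{equation}
m_\nu=M_L+m_\nu^I\,,\qquad m^I_\nu=-m_DM_R^{-1}m_D^T\,.
\end{equation}
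If the left-right symmetry is charge conjugation $\mathcal C$, then $m_D$ is symmetric and $M_L\propto M_R$. For parity and a Hermitian charged lepton mass matrix, $M_L\propto M_R^*$. Our inequalities use only this proportionality and hold in both cases. Statements that a bound is attained refer to $\mathcal C$.

We start from the rate formula of Refs.~\cite{Tello,Dev,GLP},
\begin{subequations}
\label{eq:rate}
\begin{align}
\frac1{T^{0\nu}_{1/2}}&=G^{0\nu}_{01}\left|\frac{{\cal M}^{0\nu}_\nu}{m_e}\right|^2|m_{ee}|^2\,,\\
|m_{ee}|^2&=|m^\nu_{ee}|^2+|m^N_{ee}|^2\,,\\
|m^N_{ee}|&=C_N\,|(M_R^{-1})_{ee}|\,.
\end{align}
\end{subequations}
Here $G^{0\nu}_{01}$ is the phase space factor, ${\cal M}^{0\nu}_\nu$ is the nuclear matrix element, and $C_N=p^2(g_RM_{W_L}/g_LM_{W_R})^4$. The momentum $p$ encodes the ratio of heavy to light matrix elements. Eq.~(\ref{eq:rate}) assumes that all three heavy neutrinos lie well above $p$ and that the other diagrams are negligible. We return to these assumptions in Sec.~\ref{sec:sub}.

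Let $\|\cdot\|$ denote the largest singular value, so that $M_{\rm max}=\|M_R\|$ is the largest heavy neutrino mass. The proportionality of $M_L$ and $M_R$ gives
\begin{equation}
|m^N_{ee}|=K\,\|M_L\|\,|R|\,,\qquad R\equiv(M_L^{-1})_{ee}\,,
\label{eq:mN}
\end{equation}
with $K\equiv C_N/M_{\rm max}$. For $g_R=g_L$ and $p=180$\,MeV,
\begin{equation}
K=5.6\meV\left(\frac{7\,{\rm TeV}}{M_{W_R}}\right)^4\frac{100\,{\rm GeV}}{M_{\rm max}}\,.
\end{equation}
Our only condition on the Type-I term is
\begin{equation}
\|m^I_\nu\|\leq\eps\,.
\label{eq:eps}
\end{equation}
Within this ball its twelve real parameters are free. The heavy masses need not be proportional to the light ones, and the two mixing matrices need not be equal.

\subsection{Range of the amplitude}

Fix $m_\nu$ and $\eps>0$, and define $d_i\equiv m_i^2-\eps^2$ together with
\begin{equation}
c\equiv\sum_i\frac{w_iz_i^*m_i}{d_i}\,,\qquad
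\rho\equiv\eps\sum_i\frac{w_i}{d_i}\,.
\end{equation}
We leave aside for now the finitely many $\eps$ at which $\rho$ or some $d_i$ vanishes. Let $n$ be the number of masses $m_i$ below $\eps$. Then the closure of the set of values of $R$ allowed by (\ref{eq:eps}) is exactly
\begin{subequations}
\label{eq:range}
\begin{align}
&|R-c|\leq\rho &&\text{for } n=0\,,\label{eq:disk}\\
&|R-c|\geq|\rho| &&\text{for } n=1,\ \rho<0\,,\label{eq:ext}\\
&\text{the whole plane} &&\text{otherwise}\,.
\end{align}
\end{subequations}

To derive this, write $m^I_\nu=-UEU^T$, with $E$ symmetric and $\|E\|\leq\eps$, and set $u_i\equiv U_{ei}^*$. Then
\begin{equation}
R=u^Tv\,,\qquad v\equiv(D+E)^{-1}u\,.
\end{equation}
Since $u-Dv=Ev$, the vector $v$ obeys
\begin{equation}
|u-Dv|\leq\eps\,|v|\,.
\label{eq:res}
\end{equation}
Conversely, Appendix~\ref{app:real} shows that every $v$ with $0<|u-Dv|<\eps|v|$ comes from a symmetric $m_D$. The matrix problem is thus reduced to one inequality for a vector. This reduction is borrowed from backward error analysis in numerical linear algebra \cite{Rigal,Mapping}.

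Square (\ref{eq:res}) and shift to $\xi_i\equiv v_i-m_iu_i/d_i$. This gives
\begin{equation}
Q(\xi)\equiv\sum_id_i|\xi_i|^2\leq\eps\rho\,,\qquad R-c=u^T\xi\,.
\label{eq:Q}
\end{equation}
Every $\xi$ can be decomposed as
\begin{equation}
\xi_i=\frac{\eps(R-c)}{\rho}\,\frac{u_i^*}{d_i}+\zeta_i\,,\qquad u^T\zeta=0\,.
\end{equation}
The cross term in $Q$ is proportional to $u^T\zeta$ and drops out, so (\ref{eq:Q}) becomes
\begin{equation}
\frac\eps\rho\left(|R-c|^2-\rho^2\right)+Q(\zeta)\leq0\,.
\label{eq:split}
\end{equation}
The form $Q$ is nondegenerate and has $n$ negative directions. Along the vector $u_i^*/d_i$ it has the sign of $\rho$. By Sylvester's law of inertia, $Q$ is positive definite on the plane $u^T\zeta=0$ precisely when $n=0$, or when $n=1$ and $\rho<0$. In these cases the best choice in (\ref{eq:split}) is $\zeta=0$, which gives (\ref{eq:disk}) and (\ref{eq:ext}). In all other cases $Q(\zeta)$ is unbounded below and any $R$ is possible. Every interior point of the three regions solves (\ref{eq:split}) strictly for an open set of $\zeta$, and is therefore realized. This proves (\ref{eq:range}).

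\subsection{Minimum over the Majorana phases}

Call an index $k$ admissible if $m_j>\eps$ for both $j\neq k$. For such $k$ define
\begin{equation}
f_k\equiv\frac{w_k}{m_k+\eps}-\sum_{j\neq k}\frac{w_j}{m_j-\eps}\,.
\end{equation}
The minimum over both Majorana phases and all Type-I terms obeying (\ref{eq:eps}) is
\begin{equation}
\min|R|=\max\{0,\ f_k:\ k\text{ admissible}\}\,.
\label{eq:minR}
\end{equation}

We first show that $|R|\geq f_k$. For $n=0$, Eq.~(\ref{eq:disk}) gives
\begin{align}
|R|&\geq|c|-\rho\nonumber\\
&\geq\frac{w_k(m_k-\eps)}{d_k}-\sum_{j\neq k}\frac{w_j(m_j+\eps)}{d_j}=f_k\,.
\end{align}
For $n=1$ only the lightest state is admissible. Then $d_k<0$ and
\begin{equation}
-\rho-|c|\geq\frac{w_k(\eps-m_k)}{|d_k|}-\sum_{j\neq k}\frac{w_j(m_j+\eps)}{d_j}=f_k\,.
\end{equation}
If $f_k>0$, this forces $\rho<0$. Hence (\ref{eq:ext}) applies, and $|R|\geq|\rho|-|c|\geq f_k$. For $n\geq2$ no index is admissible. The values of $\eps$ left aside are covered by approaching them from above, because $f_k$ is continuous and the ball (\ref{eq:eps}) grows with $\eps$.

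To reach the minimum, take $D+E={\rm diag}(x_1,x_2,x_3)$ with $x_i>0$ and $|x_i-m_i|\leq\eps$, so that $R=\sum_iw_iz_i^*/x_i$. If $f_k\geq0$, the choice
\begin{equation}
x_k=m_k+\eps\,,\quad x_j=m_j-\eps\,,\quad z_j=-z_k\quad(j\neq k)
\label{eq:aligned}
\end{equation}
gives $|R|=f_k$. Suppose now that no admissible $f_k$ is positive. The possible lengths $s_i=w_i/x_i$ form a connected box. The three sets $s_k>\sum_{j\neq k}s_j$ are open and disjoint. None of them contains the box, because either $f_k\leq0$ or some $s_j$ with $j\neq k$ is unbounded. They therefore cannot cover it. At some point the three lengths close into a triangle, and suitable phases give $R=0$. This proves (\ref{eq:minR}).

Thus no misalignment between the left- and right-handed mixing matrices suppresses $R$ more than the shift of eigenvalues in (\ref{eq:aligned}). This remains true when the Type-I term exceeds the lightest neutrino mass, where an expansion in $m^I_\nu$ need not converge.

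\section{Comparison between Type-I+II Seesaw and Type-II Dominance}
\label{sec:comp}

From now on $\eps$ is smaller than the two larger neutrino masses. Combining (\ref{eq:mN}) and (\ref{eq:minR}) with $\|M_L\|\geq m_{\rm max}-\eps$, we obtain
\begin{subequations}
\label{eq:F}
\begin{align}
|m^N_{ee}|&\geq K\,F\,,\\
F_{\rm NH}&=w_1\frac{m_3-\eps}{m_1+\eps}-w_2\frac{m_3-\eps}{m_2-\eps}-w_3\,,\\
F_{\rm IH}&=w_3\frac{m_2-\eps}{m_3+\eps}-w_1\frac{m_2-\eps}{m_1-\eps}-w_2\,.
\end{align}
\end{subequations}
The bound is attained whenever $F\geq0$ and $m_{\rm max}-m_{\rm lightest}\geq2\eps$. Indeed, the configuration (\ref{eq:aligned}), with $k$ the lightest state, then has $\|M_L\|=m_{\rm max}-\eps$ and minimizes both factors in (\ref{eq:mN}) at once.

\subsection{Limits on the lightest mass}

An experimental limit $|m_{ee}|\leq m_{\rm exp}$ requires $KF\leq m_{\rm exp}$. For NH and IH, respectively, this reads
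\begin{subequations}
\label{eq:limits}
\begin{align}
m_1+\eps&\geq w_1\left[\frac{m_{\rm exp}/K+w_3}{m_3-\eps}+\frac{w_2}{m_2-\eps}\right]^{-1},\\
m_3+\eps&\geq w_3\left[\frac{m_{\rm exp}/K+w_2}{m_2-\eps}+\frac{w_1}{m_1-\eps}\right]^{-1}.
\end{align}
\end{subequations}
The right-hand sides increase with the masses. Evaluating them at $m_{\rm lightest}=0$ therefore gives explicit, slightly conservative limits.

The benchmark of Ref.~\cite{GLP} is $M_{W_R}=2$\,TeV, $g_R=2g_L/3$ and $M_{\rm max}=1$\,TeV. For $p=180$\,MeV it has $K=16.7\meV$. With $m_{\rm exp}=0.22$\,eV and $\eps=0$, Eq.~(\ref{eq:limits}) gives $m_1\gtrsim2.3\meV$ and $m_3\gtrsim0.08\meV$, close to the limits found there. Since (\ref{eq:F}) is attained, we also learn when these limits fail. A massless lightest neutrino is allowed at $\eps=2.2\meV$ for NH. For IH it is allowed already at $\eps=0.1\meV$, which is $0.2\%$ of the largest neutrino mass.

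For present data, take $K=5.6\meV$ and the KamLAND-Zen range $m_{\rm exp}=(28\text{--}122)\meV$ \cite{KLZ}. The NH limit is then $m_1>(1.4\text{--}5.0)\meV$ for $\eps=0$ and $m_1>(0.4\text{--}3.8)\meV$ for $\eps=1\meV$.

\subsection{Minimum of the total effective mass}

Let $m_{\rm floor}$ be the infimum of $|m_{ee}|$ at fixed $K$ and $\eps$. It is taken over the Majorana phases, the Type-I term, and $m_{\rm lightest}\leq0.1$\,eV. Larger masses give $|m^\nu_{ee}|>35\meV$ and play no role in what follows.

For NH and $\eps\leq4\meV$,
\begin{equation}
m_{\rm floor}=\min_{m_+\leq m_1\leq0.1\,{\rm eV}}\sqrt{\ell^2+K^2F_{\rm NH}^2}\,.
\label{eq:floor}
\end{equation}
Appendix~\ref{app:mono} shows that for these $\eps$ the function $F_{\rm NH}$ is positive, and that it decreases with $m_1$ on $[0,m_+]$. For $m_1\geq m_+$, Eqs.~(\ref{eq:ell}) and (\ref{eq:F}) bound $|m_{ee}|$ from below by the square root in (\ref{eq:floor}). The configuration (\ref{eq:aligned}) with $k=1$ saturates both inequalities, since $m_3-m_1>11\meV>2\eps$. For $m_1<m_+$ we have $|m_{ee}|\geq KF_{\rm NH}(m_1)\geq KF_{\rm NH}(m_+)$, which is the value attained at $m_+$. This proves (\ref{eq:floor}).

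A minimization over fifteen parameters has been reduced to one over $m_1$. Table~\ref{tab:floor} shows the outcome. The minimal rate is much more stable than the mass limits. At $K=20\meV$, a Type-I term of $2\meV$ lowers $m_{\rm floor}$ by only $12\%$. The table can also be read in reverse. If colliders found $K=20\meV$, a null result at $m_{\rm exp}=10\meV$ would require $\|m^I_\nu\|>4\meV$.

\begin{table}[h]
\begin{tabular}{lccccc}
\hline
$\eps$ [meV] & 0 & 1 & 2 & 3 & 4\\
\hline\hline
$K=1\meV$ & 2.9 & 2.4 & 2.0 & 1.5 & 1.0\\
$K=5\meV$ & 7.9 & 7.2 & 6.4 & 5.4 & 4.1\\
$K=20\meV$ & 17.7 & 16.7 & 15.5 & 14.3 & 12.7\\
\hline
$F_{\rm NH}(m_+)$ & 4.00 & 3.06 & 2.28 & 1.61 & 0.98\\
\hline
\end{tabular}
\caption{The minimal effective Majorana mass (\ref{eq:floor}) for NH, in meV. The last row is the limit of $m_{\rm floor}/K$ for small $K$.}
\label{tab:floor}
\end{table}

For IH the answer is independent of $K$ and $\eps$. We have
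\begin{equation}
2\,\frac{d\ell}{d m_3^2}=\frac{w_1}{m_1}-\frac{w_2}{m_2}-\frac{w_3}{m_3}\,,
\end{equation}
which equals $R$ for $m^I_\nu=0$ and $z=(1,-1,-1)$. The minimum of $\ell$ lies at the interior point $m_3\simeq2.9\meV$, so the heavy amplitude vanishes there. Hence $m_{\rm floor}=\min\ell=18.8\meV$, exactly as for the standard mechanism.

\section{Cancelling the SM and LRSM Contributions}
\label{sec:cancel}

We now ask how large the Type-I term must be for both amplitudes to vanish. This can happen only for NH. By Cramer's rule, $R=0$ means that the $\mu\tau$ block of $M_L$ is singular. Texture zeros and vanishing minors of a single matrix have been studied in Refs.~\cite{Minors}. Here the two conditions apply to different matrices, $m_\nu$ and $M_L$, and we need the distance between them.

\subsection{A sum rule for vanishing $m^\nu_{ee}$}

Suppose that
\begin{equation}
m_\nu=\begin{pmatrix}0&b^T\\ b&B\end{pmatrix},
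\end{equation}
where $B$ is the symmetric $\mu\tau$ block. With $A\equiv w_2\Ds+w_3\Da$, the invariants $T\equiv{\rm tr}\,BB^\dagger$ and $P\equiv|\det B|^2$ are
\begin{subequations}
\label{eq:TP}
\begin{align}
T&=m_1^2+\Ds+\Da-2A\,,\label{eq:T}\\
P&=(2w_1-1)\,\Ds\Da+A^2\,.\label{eq:P}
\end{align}
\end{subequations}
In particular, $|\det B|=271.6\meV^2$ does not depend on the lightest mass.

To see this, put $y_i=m_i^2$ and $\langle y^k\rangle=\sum_iw_iy_i^k$, and consider $H=m_\nu m_\nu^\dagger=UD^2U^\dagger$. The $ee$ elements of $H$, $H^2$ and the adjugate of $H$ give
\begin{subequations}
\begin{align}
|b|^2&=\langle y\rangle=y_1+A\,,\\
|Bb^*|^2&=\langle y^2\rangle-\langle y\rangle^2\equiv V\,,\\
\det(BB^\dagger+bb^\dagger)&=w_1y_2y_3+w_2y_1y_3+w_3y_1y_2\,.
\label{eq:adj}
\end{align}
\end{subequations}
Eq.~(\ref{eq:T}) follows from ${\rm tr}\,H=T+2|b|^2$. For $2\times2$ matrices, the left-hand side of (\ref{eq:adj}) equals $P+T|b|^2-|B^\dagger b|^2$. Since $B$ is symmetric, $|B^\dagger b|=|Bb^*|$. Calling the right-hand side $Z$, we find
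\begin{equation}
P=Z-T\langle y\rangle+V\,.
\end{equation}
With $S\equiv\Ds+\Da$, the three terms are
\begin{subequations}
\begin{align}
Z&=y_1^2+y_1(S-A)+w_1\Ds\Da\,,\\
T\langle y\rangle&=y_1^2+y_1(S-A)+AS-2A^2\,,\\
V&=AS-(1-w_1)\Ds\Da-A^2\,.
\end{align}
\end{subequations}
The dependence on $y_1$ cancels, and (\ref{eq:P}) follows.

For pure Type-II seesaw, the sum rule fixes the rate wherever the standard mechanism vanishes:
\begin{equation}
|m_{ee}|=\frac{K\sqrt P}{m_1m_2}\,.
\end{equation}

\subsection{The critical Type-I term}

Let $T_+$ be the value of (\ref{eq:T}) at $m_1=m_+$. The two amplitudes can vanish together if and only if
\begin{equation}
\eps\geq\eps_*\equiv\left[\frac{2P}{T_++\sqrt{T_+^2-4P}}\right]^{1/2}.
\label{eq:crit}
\end{equation}
With $T_+=2471.8\meV^2$ we obtain
\begin{equation}
\eps_*=5.50\meV\simeq0.11\sqrt{\Da}\,.
\end{equation}
Moving the two solar parameters to the ends of their $3\sigma$ ranges gives $5.2\meV$ and $5.8\meV$. The threshold does not depend on $M_{W_R}$, $g_R$, the heavy mass scale or the nuclear matrix elements.

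For necessity, let $\sigma$ be the smaller singular value of $B$. If $R=0$, the $\mu\tau$ block of $m_\nu-m^I_\nu$ annihilates a unit vector $a$, and so $\sigma\leq|Ba|\leq\eps$. If also $m^\nu_{ee}=0$, then
\begin{equation}
\sigma^2=\frac{2P}{T+\sqrt{T^2-4P}}\,,
\end{equation}
with $T$ and $P$ from (\ref{eq:TP}). Here $P$ is constant, and $m_1\leq m_+$ implies $T\leq T_+$. Hence $\eps\geq\sigma\geq\eps_*$.

For sufficiency, set $m_1=m_+$. As $\eps$ runs from $0$ to $m_2$, $f_1$ decreases from a positive value to $-\infty$ and has one zero $\eps_0$. There the configuration (\ref{eq:aligned}) with $k=1$ gives $m^\nu_{ee}=R=0$. It remains to identify $\eps_0$. Take a real orthogonal matrix $O$ with $O_{ei}^2=w_i$, and let $\hat B$ be the $\mu\tau$ block of $\hat m=O\,{\rm diag}(m_1,-m_2,-m_3)\,O^T$. Since $\hat m_{ee}=0$, Eq.~(\ref{eq:TP}) applies to $\hat B$. Moreover,
\begin{equation}
f_1=\left[(\hat m+\eps)^{-1}\right]_{ee}=\frac{\det(\hat B+\eps)}{\det(\hat m+\eps)}\,.
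\end{equation}
So $\eps_0$ is a singular value of the real symmetric matrix $\hat B$. It is the smaller one, because $2\eps_0^2<2m_2^2<T_+$. Therefore $\eps_0=\eps_*$. At this point the heavy masses are in the ratio $0.26:0.12:1$, so all three can lie well above $p$.

Below the threshold, the rate is bounded away from zero uniformly. For arbitrary $m_\nu$, both singular values of the $\mu\tau$ block of $M_L$ are at least $\sigma-\eps$. Using $|\det M_L|\leq\|M_L\|^3$ in (\ref{eq:mN}), we find
\begin{equation}
|m_{ee}|^2\geq|m^\nu_{ee}|^2+K^2\left[\frac{\max(\sigma-\eps,0)}{m_3+\eps}\right]^4.
\end{equation}
For $\eps<\eps_*$, the right-hand side is continuous and nowhere zero on the compact range of $m_1$, $\alpha$ and $\beta$. Thus for NH
\begin{equation}
m_{\rm floor}>0\quad\Longleftrightarrow\quad\eps<\eps_*\,.
\end{equation}
In the interval $4\meV<\eps<\eps_*$ we have shown that $m_{\rm floor}$ is positive, but we have not found its exact value.

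\section{Effect of Subleading Contributions}
\label{sec:sub}

The results above are exact for the rate (\ref{eq:rate}). Several corrections to that formula can be bounded, again without choosing a flavor structure.

\begin{itemize}
\item {\bf Radiative corrections:}
The inequalities use only $\|m_\nu-M_L\|\leq\eps$, with $M_L$ proportional to $M_R$ or $M_R^*$. Running and loop masses that spoil the proportionality can be counted as part of $\eps$.

\item {\bf Interference:}
The two amplitudes interfere through the electron mass, with coefficient $2\kappa$, where $\kappa=1-G_{04}/G_{01}$. The phase space factors in Ref.~\cite{deVries} give $\kappa\simeq0.14$ for $^{76}$Ge and $0.2$ for $^{136}$Xe. The rate lies between $1-\kappa$ and $1+\kappa$ times (\ref{eq:rate}). This lowers $m_{\rm floor}$ by at most $11\%$ and leaves $\eps_*$ unchanged.

\item {\bf Doubly charged scalar:}
Exchange of $\Delta_R^{++}$ replaces each inverse heavy mass $1/M_j$ by $1/M_j+2M_j/M_\Delta^2$ \cite{Tello}. By unitarity of the heavy mixing matrix, (\ref{eq:F}) holds with $F\to F-2M_{\rm max}^2/M_\Delta^2$. For $M_{\rm max}/M_\Delta\leq0.1$, which lepton flavor violation typically favors \cite{Tello}, the shift is at most $0.02$.

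\item {\bf Mass-dependent matrix elements:}
Finite momentum, QCD running and $W_L$--$W_R$ mixing multiply the term of each heavy neutrino by a factor $h(M_j)$ \cite{Li,deVries}. Order the masses as $M_1\leq M_2\leq M_3$, write $h(M_j)=h(M_1)(1+\eta_j)$, and absorb $|h(M_1)|$ into $K$. For NH, Weyl's inequality shows that the ordered singular values of $M_L$ are at least $m_j-\eps$. The terms containing $\eta_j$ therefore change $|R|$ by at most $\max_{j=2,3}|\eta_j|/(m_j-\eps)$. So (\ref{eq:F}) holds with
\begin{equation}
F_{\rm NH}\to F_{\rm NH}-\max_{j=2,3}|\eta_j|\,\frac{m_3-\eps}{m_j-\eps}\,.
\end{equation}
For the usual form $h=M^2/(M^2+p^2)$, one has $|\eta_j|\leq p^2/M_1^2$.
\end{itemize}

Two assumptions remain. First, we omit the diagrams proportional to the light-heavy mixing $m_DM_R^{-1}$ \cite{Barry}. In the extremal configurations this mixing is $\sqrt{\eps/M_j}$, which is below $10^{-6}$ for $\eps\leq\eps_*$ and $M_j\geq10$\,GeV. For $M_{W_R}=7$\,TeV we then estimate the $\lambda$ diagram at $0.1\meV$ or less. The $\eta$ diagram is negligible if the $W_L$--$W_R$ mixing is also small enough. Textures that combine large light-heavy mixing with a small $m_\nu^I$ are not covered.

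Second, no right-handed neutrino may be lighter than $p$. For NH and $\eps<m_1$ this can be checked from $M_1/M_{\rm max}\geq(m_1-\eps)/(m_3+\eps)$. For larger $\eps$ it is an independent condition, and (\ref{eq:crit}) needs it. To see why, take $m_1=m_-$ and $z=(1,-1,1)$, and lower $x_1$ to zero. The term $w_1M_1/(M_1^2+p^2)$ disappears and the heavy amplitude changes sign, so a cancellation occurs with $\eps\leq m_-$.

\section{Conclusions}
\label{sec:concl}

We have determined the range of the right-handed $0\nu\beta\beta$ amplitude in the LRSM for a Type-I term of bounded size and arbitrary flavor structure. Its minimum follows from the pure Type-II expression by raising one mass by $\eps$ and lowering the other two by $\eps$, and this minimum is attained.

The two known predictions of Type-II dominance respond differently. The lower limit on the lightest mass constrains only $m_{\rm lightest}+\eps$, and for IH a Type-I admixture of a few per mille can remove it. The nonzero minimal rate for NH survives every Type-I term below $\eps_*\simeq5.5\meV$ and is lost at $\eps_*$. For $\eps\leq4\meV$ its exact value is given by (\ref{eq:floor}). Once the right-handed masses are measured, a $0\nu\beta\beta$ limit below this value would bound the Type-I term from below, with no assumption about its flavor structure.

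\appendix

\section{Dirac mass matrices realizing the allowed values}
\label{app:real}

For any unit vectors $a$ and $a'$ there is a symmetric unitary matrix $\Omega$ with $\Omega a=a'$. This is a known fact about structured mappings \cite{Mapping}, and the construction is short. Choose a unitary $W$ with $Wa=(1,0,0)^T$. The remaining $U(2)$ freedom brings $W^*a'$ to the form $(t,s,0)^T$ with $s\geq0$. Then
\begin{equation}
\Omega=W^T\begin{pmatrix}t&s&0\\ s&-t^*&0\\0&0&1\end{pmatrix}W
\end{equation}
has the required properties.

Now let $0<|u-Dv|<\eps|v|$. A multiple of a suitable $\Omega$ gives an invertible symmetric $E_0$ with $E_0v=u-Dv$ and $\|E_0\|<\eps$. In the same way there is an invertible symmetric $X$ with $Xv=u$. Every matrix
\begin{equation}
E_\tau=(1-\tau)E_0+\tau(X-D)
\end{equation}
satisfies $(D+E_\tau)v=u$. The polynomial $\det(D+E_\tau)$ is nonzero at $\tau=1$, so it has finitely many roots. For small generic $\tau$, both $E_\tau$ and $D+E_\tau$ are therefore invertible, and $\|E_\tau\|<\eps$.

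This fixes $m^I_\nu$ and $M_L$. The ratio of the triplet vacuum expectation values then scales $M_R$ to any desired $M_{\rm max}$. Following Ref.~\cite{NST}, set
\begin{equation}
m_D=M_R\sqrt{-M_R^{-1}m^I_\nu}\,.
\end{equation}
An invertible matrix has a square root that is a polynomial in that matrix, and we choose such a root. Each product $M_R(M_R^{-1}m_\nu^I)^k$ is symmetric, so $m_D$ is symmetric, as $\mathcal C$ requires. Direct multiplication gives $-m_DM_R^{-1}m_D^T=m^I_\nu$. For the diagonal configurations of Sec.~\ref{sec:RH}, the square root is taken entry by entry in the mass basis, and $E$ need not be invertible.

\section{Positivity and monotonicity of $F_{\rm NH}$}
\label{app:mono}

Let $\eps\leq4\meV$. The estimates below hold throughout the $3\sigma$ ranges of Table~\ref{tab:osc}. Define
\begin{equation}
q\equiv\frac{\Ds+\eps^2}{\Ds-\eps^2}\leq1.57\,.
\end{equation}
The Cauchy--Schwarz inequality gives
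\begin{equation}
qm_2\geq m_1+\sqrt{(q^2-1)\Ds}=m_1+(q+1)\eps\,,
\end{equation}
so $(m_1+\eps)/(m_2-\eps)\leq q$ for every $m_1$. Since $w_1\geq0.66$,
\begin{equation}
(m_1+\eps)f_1\geq w_1-q(1-w_1)>0\,,
\end{equation}
and $F_{\rm NH}=(m_3-\eps)f_1$ is positive.

Differentiating with $dm_j/dm_1=m_1/m_j$ and dropping one negative term, we find
\begin{align}
\frac{(m_1+\eps)^2}{w_1(m_3-\eps)}\,\frac{dF_{\rm NH}}{dm_1}
\leq&-1+q^2\,\frac{w_2}{w_1}\,\frac{m_1}{m_2}\nonumber\\
&+\frac{m_1(m_1+\eps)}{m_3(m_3-\eps)}\,.
\label{eq:deriv}
\end{align}
The value $\ell(7.3\meV)$ is smallest when all four oscillation parameters are at their upper ends, and it is still positive there. Hence $m_+<7.3\meV$. For $m_1\leq m_+$ we then have $m_1/m_2\leq0.652$, $w_2/w_1\leq0.474$ and $m_3\geq49.6\meV$. The right-hand side of (\ref{eq:deriv}) is at most $-1+0.77+0.04<0$, so $F_{\rm NH}$ decreases on $[0,m_+]$.

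\end{document}
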